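\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\Ds}{\mathcal D^{\mathrm s}}
\newcommand{\Dh}{\widehat{\mathcal D}}
\newcommand{\V}{\mathcal V}
\newcommand{\G}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sch}{\mathcal S}
\newcommand{\tri}[3]{\begin{bmatrix}#1&#2\\0&#3\end{bmatrix}}
\newcommand{\stri}[3]{\left[\begin{smallmatrix}#1&#2\\0&#3\end{smallmatrix}\right]}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\arsinh}{arsinh}

\title{The noncommutative Lempert theorem}
\author{Claude}
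\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Kobayashi-type length function of Belinschi and Vinnikov coincides with the Carath\'eodory length function on every noncommutative domain with pseudoconvex levels. On these domains we also solve the Pick, extension and corona problems, with sharp constants. For an arbitrary noncommutative domain, we identify the Carath\'eodory length function and determine exactly when the two length functions agree.
\end{abstract}

\maketitle

\section{Introduction}

A noncommutative domain consists of one open set of square matrices for each matrix size, the entries being taken in a fixed vector space and the different sizes being tied together by direct sums. The functions suited to such a domain are those which respect intertwining matrices. They arose in Taylor's work on functional calculus \cite{Taylor} and again in Voiculescu's work on free probability \cite{Voi}, and their general theory is set out in \cite{KVV}. The finer theory of bounded noncommutative functions has been developed for \emph{generalized balls}, that is, for domains $\{a\colon\|\psi(a)\|<1\}$ in which a matrix- or operator-valued noncommutative function $\psi$ is part of the data. For these, interpolation, extension and corona problems were solved by Agler and McCarthy \cite{AM1,AM2} and by Ball, Marx and Vinnikov \cite{BMV}. Metric questions on such domains and their subvarieties are studied in \cite{SSS,BS,SSSS}.

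Belinschi and Vinnikov \cite{BV} proposed a geometry which needs no defining function. Their length function $\delta_\D(a,c)(b)$ records how soon the matrix $\stri{a}{sb}{c}$ leaves the domain $\D$ as $s$ grows. It plays the role of the Kobayashi metric, and its value at $b=a-c$ plays the role of the Lempert function. Bounded matrix-valued noncommutative functions define a second, smaller length function $\gamma_\D$, the analogue of the Carath\'eodory metric. In several complex variables, the central theorem about the corresponding pair is Lempert's \cite{Lempert}: the two agree on convex domains. Equality fails for pseudoconvex domains, already for an annulus; see \cite{JP}.

Our main result (Theorem \ref{lempert}) is that
$$
\delta_\D=\gamma_\D\quad\text{on every noncommutative domain with pseudoconvex levels.}
$$
The domain may be unbounded or disconnected, its boundary is arbitrary, and the underlying Banach space may have any dimension. The same conclusion holds under the completeness hypothesis used in \cite[Section 5]{BV}. On a generalized ball the identity follows from the explicit formula for $\delta_\D$ in \cite{BV}. In general no bounded function is given, and the task is to construct the extremal ones from the geometry alone.

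Definitions and standard facts are collected in Section \ref{sec:two}. In Section \ref{sec:three} we show that pseudoconvexity, and likewise completeness, has a purely algebraic consequence: the domain is closed under passing to kernels and ranges of intertwiners, and to the corresponding quotients. We call such domains \emph{exact}.

In Section \ref{sec:four} we solve the tangential Pick problem on an exact domain. It follows that bounded functions extend from subvarieties with no increase of norm, and that the corona theorem holds with the best possible bound. Classically, the corona theorem can fail on a bounded pseudoconvex domain \cite{Sibony}.

Section \ref{sec:five} contains the main theorem and its consequences. Among them, $\delta_\D$ is continuous, the inverse hyperbolic sine of the noncommutative Lempert function satisfies the triangle inequality, and bounded noncommutative functions separate points as soon as the levels contain no complex affine line.

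Finally, Section \ref{sec:six} treats arbitrary domains. Each $\D$ lies in a smallest exact domain $\Dh$, and $\gamma_\D$ is always the restriction of $\delta_{\Dh}$. This gives a necessary and sufficient condition for the equality $\delta_\D=\gamma_\D$. It also shows that every pseudoconvex domain with a scalar point is a generalized ball inside its similarity envelope.

Several of our tools have a long history. Agler \cite{Agler90} approached Lempert's theorem through two-dimensional operator tuples, and in \cite{Agler88} he studied classes of operators closed under direct sums and restrictions. The duality in the proof of Theorem \ref{pick} goes back to Sarason \cite{Sarason}. Families of inner products were used to describe commutative interpolation problems in \cite{CLW,Paulsen01,JKM}. Proposition \ref{tannaka} adapts a standard argument from Tannakian reconstruction \cite{DM}, and Theorem \ref{similarity} is modelled on Paulsen's similarity theorem \cite{Paulsen84}. A link between plurisubharmonicity and convexity in the noncommutative setting was found earlier for functions, rather than domains, in \cite{GHV,DHKMV,Pascoe}.

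\section{Noncommutative domains, functions and length functions}\label{sec:two}

\subsection{Noncommutative domains}

Let $\V$ be a complex Banach space. A \emph{noncommutative (nc) domain} is a nonempty set $\D=\coprod_{n\ge1}\D_n$, with $\D_n\subseteq\V^{n\times n}$, such that
\begin{enumerate}
\item each level $\D_n$ is open;
\item $UaU^*\in\D_n$ whenever $a\in\D_n$ and $U\in\C^{n\times n}$ is unitary;
\item $a\oplus c\in\D$ if and only if $a\in\D$ and $c\in\D$.
\end{enumerate}
These are the hypotheses of \cite[Section 3]{BV}.

It is convenient to avoid bases. A \emph{point} is an element $a\in L(H_a)\otimes\V$, where $H_a$ is a finite-dimensional Hilbert space. We write $a\in\D$ if the matrix of $a$ in one, and hence every, orthonormal basis lies in $\D$. The point on the zero space is deemed to belong to $\D$.

An \emph{intertwiner} $T\colon a\to c$ is a linear map $T\colon H_a\to H_c$ with $Ta=cT$. A subspace $E\subseteq H_a$ is \emph{invariant} if $aE\subseteq E\otimes\V$. In that case $a|_E$ denotes the restriction of $a$ to $E$, and $a/E$ its compression to $E^\perp$. The inclusion $a|_E\to a$ and the orthogonal projection $a\to a/E$ are intertwiners.

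The \emph{similarity envelope} $\Ds$ is the set of points $SaS^{-1}$ with $a\in\D$ and $S$ invertible. If $a,c\in\D$, then $\stri{a}{sb}{c}\in\D$ for small $s$, and so $\stri abc\in\Ds$ for every $b$.

For a point $x$ and a positive definite $G\in L(H_x)$, let $x_G$ be the same element, with $H_x$ carrying the inner product $\langle G\,\cdot,\cdot\rangle$. It is unitarily equivalent to $G^{1/2}xG^{-1/2}$. For $x\in\Ds$, the set
$$
\G(x)=\G_\D(x)=\{G>0\colon x_G\in\D\}
$$
is a nonempty open cone of selfadjoint operators.

\subsection{Noncommutative functions}

A (scalar) \emph{nc function} on a set of points assigns to each point $a$ an operator $f(a)\in L(H_a)$, in such a way that $Tf(a)=f(c)T$ for every intertwiner $T\colon a\to c$. We denote by $\OO=\OO(\D)$ the unital algebra of \emph{all} nc functions on $\D$, with no regularity imposed. It contains the linear functions $a\mapsto(\mathrm{id}\otimes\ell)(a)$, $\ell\in\V^*$. Hence a linear map $T$ which satisfies $Tf(a)=f(c)T$ for all $f\in\OO$ is an intertwiner. A subspace of $H_a$ is \emph{$\OO$-invariant} if it is invariant under $f(a)$ for every $f\in\OO$.

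A matrix $f\in\OO^{p\times q}$ has values $f(a)\colon H_a^q\to H_a^p$. The \emph{Schur class} $\Sch^{p\times q}(\D)$ consists of those $f$ with $\|f(a)\|\le1$ for all $a\in\D$. By Tychonoff's theorem, it is compact for pointwise convergence. We let operators on $H_a$ act diagonally on $H_a^p$.

Every nc function extends uniquely to $\Ds$, by $f(SaS^{-1})=Sf(a)S^{-1}$. We recall from \cite[Chapter 2]{KVV} that for $a,c\in\D$,
$$
f\left(\tri abc\right)=\tri{f(a)}{\Delta f(a,c)(b)}{f(c)},
$$
where $\Delta f(a,c)$ is linear in $b$, and that for every linear map $T\colon H_c\to H_a$,
\begin{equation}\label{difference}
f(a)T-Tf(c)=\Delta f(a,c)(aT-Tc).
\end{equation}
Moreover, for intertwiners $T\colon a\to a'$ and $R\colon c'\to c$,
\begin{equation}\label{naturality}
T\,\Delta f(a,c)(b)\,R=\Delta f(a',c')(TbR).
\end{equation}
A bounded nc function is holomorphic on each level \cite[Chapter 7]{KVV}.

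\subsection{Two length functions}

For $a\in\D_n$, $c\in\D_m$ and $b\in\V^{n\times m}$, the length function of \cite{BV} is
$$
\delta_\D(a,c)(b)=\left[\sup\left\{t\ge0\colon\tri a{sb}c\in\D\text{ for all }s\in[0,t]\right\}\right]^{-1}.
$$
It is finite, positively homogeneous in $b$, and upper semicontinuous \cite[Remark 3.1]{BV}. When $m=n$, the associated Lempert function is $\tilde\delta_\D(a,c)=\delta_\D(a,c)(a-c)$.

For Hilbert space operators $A,C$ of norm less than one, put
$$
\beta(A,C)(B)=\left\|(1-AA^*)^{-1/2}B(1-C^*C)^{-1/2}\right\|.
$$
By the usual Schur complement criterion,
\begin{equation}\label{criterion}
\left\|\tri ABC\right\|<1\iff\beta(A,C)(B)<1,
\end{equation}
and the same holds with $\le$ on both sides. Thus $\beta$ is the length function of the nc unit ball.

\begin{defn}
The \emph{Carath\'eodory length function} of $\D$ is
$$
\gamma_\D(a,c)(b)=\sup_f\ \beta\bigl(f(a),f(c)\bigr)\bigl(\Delta f(a,c)(b)\bigr),
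$$
where $f$ runs over the square matrices of nc functions, of all sizes, whose norm is less than one at every point of $\D$.
\end{defn}

By \eqref{criterion} we have $\gamma_\D\le\delta_\D$. This is the Schwarz--Pick lemma of \cite{BV}.

We also need the classical geometry of the open unit ball of $\C^{N\times N}$, for which see \cite{Harris}. The M\"obius map
$$
m_A(Z)=(1-AA^*)^{-1/2}(Z-A)(1-A^*Z)^{-1}(1-A^*A)^{1/2}
$$
is an automorphism of this ball, with inverse $m_{-A}$. The Carath\'eodory and Kobayashi metrics of the ball both equal $\beta(A,A)(B)$, and the corresponding distance $k$ is given by $\tanh k(A,C)=\|m_A(C)\|$. For $W=m_A(C)$ one has
$$
W(1-W^*W)^{-1}W^*=(1-AA^*)^{-1/2}(C-A)(1-C^*C)^{-1}(C-A)^*(1-AA^*)^{-1/2},
$$
and therefore
\begin{equation}\label{sinh}
\sinh k(A,C)=\beta(A,C)(A-C).
\end{equation}

\subsection{Pseudoconvexity and completeness}

We call $\D$ \emph{pseudoconvex} if $\D_n\cap\V_0^{n\times n}$ is pseudoconvex in the ordinary sense for every $n$ and every finite-dimensional subspace $\V_0\subseteq\V$. This means that each of these open sets has a continuous plurisubharmonic exhaustion function \cite[Section 2.6]{Hormander}. When $\V=\C^g$, it simply says that every level is pseudoconvex.

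We call $\D$ \emph{complete} if $\tilde\delta_\D(a,c_j)\to\infty$ whenever $a,c_j\in\D_n$ and $c_j$ converges to a boundary point of $\D_n$. This is implied by the hypothesis of the classification theorem \cite[Theorem 5.1]{BV}.

\section{Kernels and ranges of intertwiners}\label{sec:three}

\subsection{Exact domains}

\begin{defn}
An nc domain $\D$ is \emph{exact} if, for all $a,c\in\D$ and every intertwiner $T\colon a\to c$, the four points
$$
a|_{\ker T},\qquad a/\ker T,\qquad c|_{\ran T},\qquad c/\ran T
$$
belong to $\D$.
\end{defn}

Matrix convex domains are clearly exact. The next theorem is the only place where the geometric hypotheses enter the proof of the main result.

\begin{thm}\label{exact}
An nc domain which is pseudoconvex or complete is exact.
\end{thm}

\begin{proof}
Let $T\colon a\to c$ be as in the definition, and put $x=a\oplus c\in\D_N$. Consider the invariant subspaces
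$$
E_t=\{(h,tTh)\colon h\in H_a\}\quad(0\le t<\infty),\qquad E_\infty=\ker T\oplus\ran T.
$$
The orthogonal projection $P_t$ onto $E_t$ is continuous in $t\in[0,\infty]$. Indeed, let $Tu_i=\sigma_iv_i$, with $\sigma_i>0$, be a singular value decomposition. Then $E_t$ is the orthogonal sum of $\ker T\oplus0$ and the lines spanned by $(u_i,t\sigma_iv_i)$, and these lines converge to the lines spanned by $(0,v_i)$.

For $z\in\C$, put $x_t(z)=x+(z-1)P_tx(1-P_t)$. With respect to $E_t\oplus E_t^\perp$,
$$
x=\tri{A_t}{B_t}{C_t},\qquad x_t(z)=\tri{A_t}{zB_t}{C_t}.
$$
Since $B_0=0$, we have $x_0(z)=x$ for all $z$. If $|z|=1$, then $x_t(z)$ is unitarily equivalent to $x$. Finally, $x_\infty(0)$ is the direct sum of the four points in the definition. So it suffices to prove that $x_\infty(0)\in\D$.

Suppose first that $\D$ is pseudoconvex. Let $\V_0$ be the span of the entries of $x$, and let $\phi$ be a continuous plurisubharmonic exhaustion function of $\Omega=\D_N\cap\V_0^{N\times N}$. Let $M$ be the maximum of $\phi$ on the unitary orbit of $x$. The set $J$ of those $t$ for which $x_t(z)\in\Omega$ whenever $|z|\le1$ is open in $[0,\infty]$ and contains $0$. For $t\in J$, the maximum principle puts the whole disc in the compact set $\{\phi\le M\}$. Hence $J$ is also closed, and $\infty\in J$.

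Suppose now that $\D$ is complete, and let $J=\{t\colon x_t(0)\in\D\}$. Again $J$ is open and contains $0$. Since $\D_N$ is open, there is an $\varepsilon>0$ such that $x_t(\sqrt{1+s^2})\in\D$ for all $t\in[0,\infty]$ and $s\in[0,\varepsilon]$. For $t\in J$ and $y=x_t(0)$,
$$
\tri x{s(x-y)}y=\begin{bmatrix}A_t&B_t&0&sB_t\\0&C_t&0&0\\0&0&A_t&0\\0&0&0&C_t\end{bmatrix}.
$$
A rotation of the second and fourth coordinates transforms this matrix into $x_t(\sqrt{1+s^2})\oplus y$, which lies in $\D$ for $s\le\varepsilon$. Thus $\tilde\delta_\D(x,x_t(0))\le1/\varepsilon$ for all $t\in J$. By completeness $J$ is closed, and $\infty\in J$.
\end{proof}

A pseudoconvex domain need not be closed under restriction to \emph{all} invariant subspaces.

\begin{ex}\label{quiver}
Let $\V=\C^2$, and consider the pairs $(x_1,x_2)$ for which $x_1^2-x_1$ has spectral radius less than $1/5$. Their levels are pseudoconvex. The set $\{|z^2-z|<1/5\}$ has two components; let $e$ be the Riesz idempotent of $x_1$ for the one containing $0$. Let $\D$ consist of the pairs for which $ex_2(1-e)$ maps $\ker e$ bijectively onto $\ran e$. Each level is obtained by discarding some components and removing a hypersurface, so $\D$ is a pseudoconvex nc domain. It contains the upper triangular pair
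$$
x_1=\tri001,\qquad x_2=\tri010,
$$
although $\D_1$ is empty. The inverse of the bijection above defines an nc function whose value at this pair is not upper triangular. So polynomials do not suffice to describe the values of nc functions.
\end{ex}

\subsection{Invariant subspaces}

For the rest of this section, $\D$ is exact. If $a\in\D$, we call $E\subseteq H_a$ a \emph{$\D$-subspace} if $E$ is invariant and $a|_E\in\D$. Exactness, applied to the inclusion, then gives $a/E\in\D$.

Kernels and ranges of intertwiners between points of $\D$ are $\D$-subspaces. So are images and preimages of $\D$-subspaces, as one sees by composing with an inclusion or a projection. The maps $a|_E\oplus a|_F\to a$ and $a\to a/E\oplus a/F$ show that sums and intersections of $\D$-subspaces are $\D$-subspaces. In particular, every vector lies in a smallest $\D$-subspace.

\begin{prop}\label{tannaka}
Let $a\in\D$. A subspace of $H_a$ is a $\D$-subspace if and only if it is $\OO$-invariant.
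\end{prop}

\begin{proof}
A $\D$-subspace $E$ is $\OO$-invariant because the inclusion $a|_E\to a$ is an intertwiner between points of $\D$. For the converse we must construct nc functions.

If $c\in\D$ and $K$ is a finite-dimensional Hilbert space, left multiplication by $c$ defines a point on $L(K,H_c)$, endowed with the Hilbert--Schmidt inner product. This point is a direct sum of copies of $c$, so it lies in $\D$. Left multiplication by an intertwiner, and right multiplication by an arbitrary linear map, are intertwiners between points of this kind.

For a finite set $F$ of matrices in $\D$, let $\mathcal B_F$ be the smallest $\D$-subspace of $\bigoplus_{c\in F}L(H_c)$ which contains the vector $1_F=(1)_{c\in F}$. These spaces have two properties.

First, if $F\subseteq F'$, the coordinate projection maps $\mathcal B_{F'}$ onto $\mathcal B_F$. Indeed, the image of $\mathcal B_{F'}$ is a $\D$-subspace containing $1_F$, and the preimage of $\mathcal B_F$ is a $\D$-subspace containing $1_{F'}$.

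Second, if $c,d\in F$ and $T\colon c\to d$, then $Tt_c=t_dT$ for all $t\in\mathcal B_F$. Indeed, $t\mapsto Tt_c-t_dT$ is an intertwiner, and its kernel contains $1_F$.

By the second property, every element of the inverse limit of the spaces $\mathcal B_F$ is an nc function on $\D$. By the first, this inverse limit maps onto $\mathcal B_{\{a\}}$. To see this, note that the duals $\mathcal B_F^*$ form a directed family of finite-dimensional spaces with injective connecting maps, and extend a linear functional from $\mathcal B_{\{a\}}^*$ to their union. Thus every element of $\mathcal B_{\{a\}}$ has the form $f(a)$ with $f\in\OO$.

Now let $E$ be $\OO$-invariant and $h\in E$. The map $t\mapsto th$ is an intertwiner, so $\mathcal B_{\{a\}}h$ is a $\D$-subspace. It contains $h$ and is contained in $E$. Hence $E$ is a finite sum of $\D$-subspaces.
\end{proof}

\begin{lemma}\label{cone}
Let $x\in\Ds$.
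\begin{enumerate}
\item[(a)] The cone $\G(x)$ is convex, and its closure contains $T^*T$ for every intertwiner $T\colon x\to y$ with $y\in\D$.
\item[(b)] If $x\in\D$, $E$ is a $\D$-subspace and $G\in\G(x|_E)$, then the operator $G\oplus M1$ on $E\oplus E^\perp$ belongs to $\G(x)$ for all large $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $G\in\G(x)$. The graph of $T$ is the range of an intertwiner $x_G\to x_G\oplus y$, and the restriction of $x_G\oplus y$ to it is unitarily equivalent to $x_{G+T^*T}$. Hence $G+T^*T\in\G(x)$. Replacing $G$ by $\varepsilon G$ and letting $\varepsilon\to0$ gives the second assertion. Taking $T=G_1^{1/2}$ and $y=TxT^{-1}$, where $G_1\in\G(x)$, gives the first.

(b) As $M\to\infty$, the conjugate of $x$ by $G^{1/2}\oplus M^{1/2}1$ converges to the point $G^{1/2}(x|_E)G^{-1/2}\oplus x/E$, which lies in the open set $\D$.
\end{proof}

\section{Interpolation}\label{sec:four}

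Throughout this section, $\D$ is an exact nc domain. For $G\ge0$ on $H_x$ and $\xi\in H_x^q$, we write $\|\xi\|_G^2=\sum_j\langle G\xi_j,\xi_j\rangle$. The following theorem produces all the bounded functions we shall need. A single node $x$ is no restriction, since finitely many nodes can be replaced by their direct sum.

\begin{thm}\label{pick}
Let $x\in\Ds$, $\xi\in H_x^q$ and $\zeta\in H_x^p$. There exists $f\in\Sch^{p\times q}(\D)$ with $f(x)\xi=\zeta$ if and only if
\begin{equation}\label{pickcondition}
\|\zeta\|_G\le\|\xi\|_G\quad\text{for all }G\in\G(x).
\end{equation}
\end{thm}

\begin{proof}
Necessity is the inequality $\|f(x_G)\|\le1$. Assume \eqref{pickcondition}. Neither the hypothesis nor the conclusion depends on the inner product of $H_x$, so we may take $x\in\D$. By Lemma \ref{cone}(a),
\begin{equation}\label{throughT}
\|T\zeta\|\le\|T\xi\|\quad\text{for every intertwiner }T\colon x\to y,\ y\in\D.
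\end{equation}

We first reduce to the case where the components of $\xi$ generate $H_x$. Let
$$
E=\Bigl\{\sum_jg_j(x)\xi_j\colon g_j\in\OO\Bigr\},
$$
a $\D$-subspace by Proposition \ref{tannaka}. Applying \eqref{throughT} to the projection $x\to x/E$ shows that $\zeta\in E^p$. By Lemma \ref{cone}(b), condition \eqref{pickcondition} holds for $x|_E$. So we may replace $x$ by $x|_E$ and assume that $E=H_x$. Then every vector of $H_x^p$ has the form $f(x)\xi$ with $f\in\OO^{p\times q}$.

Next, fix a point $w\in\D$ which has $x$ as a direct summand. We claim that
\begin{equation}\label{finite}
\zeta\in K:=\{f(x)\xi\colon f\in\OO^{p\times q},\ \|f(w)\|\le1\}.
\end{equation}
The set $K$ is a linear image of the closed unit ball of a finite-dimensional space, so it is compact and absolutely convex. If \eqref{finite} fails, there is an $\omega\in H_x^p$ with
$$
|\langle\zeta,\omega\rangle|>1,\qquad|\langle f(x)\xi,\omega\rangle|\le\|f(w)\|\quad\text{for all }f\in\OO^{p\times q}.
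$$
Extend the functional $f(w)\mapsto\langle f(x)\xi,\omega\rangle$ to a functional of norm at most one on $L(H_w^q,H_w^p)$, and represent it by an operator of trace norm at most one. The singular value decomposition of that operator gives a direct sum $y$ of copies of $w$, and vectors $u\in H_y^q$, $v\in H_y^p$ of norm at most one, such that
\begin{equation}\label{realization}
\langle f(x)\xi,\omega\rangle=\langle f(y)u,v\rangle\quad\text{for all }f\in\OO^{p\times q}.
\end{equation}
Let
$$
N=\{h\in H_y\colon\langle g(y)h,v_i\rangle=0\text{ for all }g\in\OO\text{ and all }i\}.
$$
This subspace is $\OO$-invariant, so $y/N\in\D$ by Proposition \ref{tannaka}. It is orthogonal to each $v_i$. Let $P$ be the projection onto $N^\perp$, and define $T\colon H_x\to N^\perp$ by
$$
T\sum_jg_j(x)\xi_j=P\sum_jg_j(y)u_j\qquad(g_j\in\OO).
$$
To see that $T$ is well defined, suppose that $\sum_jg_j(x)\xi_j=0$. Apply \eqref{realization} to the matrix $f$ whose $i$-th row is $(gg_1,\dots,gg_q)$ and whose other rows vanish. As $g$ and $i$ are arbitrary, we get $\sum_jg_j(y)u_j\in N$.

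By construction, $Tg(x)=g(y/N)T$ for all $g\in\OO$. So $T\colon x\to y/N$ is an intertwiner, and $T\xi=Pu$. Equation \eqref{realization} now says that $\langle h,\omega\rangle=\langle Th,v\rangle$ for all $h\in H_x^p$. Together with \eqref{throughT}, this gives
$$
|\langle\zeta,\omega\rangle|\le\|T\zeta\|\le\|T\xi\|\le1,
$$
a contradiction. Thus \eqref{finite} holds.

Finally, consider the compact product, over all matrices $a\in\D$, of the closed unit balls of $L(H_a^q,H_a^p)$. Let $F\subseteq\D$ be finite and contain $x$. The families $(f(a))_a$ in this product which respect all intertwiners between points of $F$ and satisfy $f(x)\xi=\zeta$ form a closed set. It is nonempty by \eqref{finite}, applied to $w=\bigoplus_{a\in F}a$. These sets decrease as $F$ grows, and any element of their intersection is the required function.
\end{proof}

A subset $\mathcal A\subseteq\D$ is \emph{saturated} if it is closed under direct sums and contains every point of $\D$ which is similar to one of its points. The common zero set of any family of nc functions is saturated. For generalized balls, results of the following type are due to \cite{AM1,AM2,BMV}.

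\begin{cor}\label{leech}
Let $\mathcal A\subseteq\D$ be saturated, and let $u$ and $v$ be $q\times r$ and $p\times r$ matrices of nc functions on $\mathcal A$. There exists $f\in\Sch^{p\times q}(\D)$ with $fu=v$ on $\mathcal A$ if and only if $v^*v\le u^*u$ on $\mathcal A$. In particular:
\begin{enumerate}
\item[(a)] every bounded matrix-valued nc function on $\mathcal A$ extends to an nc function on $\D$ with the same supremum norm;
\item[(b)] if $u_1,\dots,u_q\in\OO$ satisfy $\sum_ju_j^*u_j\ge\varepsilon^2>0$ on $\D$, there are $g_1,\dots,g_q\in\OO$ with $\sum_jg_ju_j=1$ and $\sum_jg_jg_j^*\le\varepsilon^{-2}$ on $\D$.
\end{enumerate}
\end{cor}

\begin{proof}
Necessity is clear. For sufficiency, by compactness of the Schur class it is enough to satisfy finitely many equations $f(a_i)u(a_i)h_i=v(a_i)h_i$, with $a_i\in\mathcal A$ and $h_i\in H_{a_i}^r$. Put $x=\bigoplus a_i$, $h=\bigoplus h_i$, $\xi=u(x)h$ and $\zeta=v(x)h$. If $G\in\G(x)$, then $x_G\in\mathcal A$, and the hypothesis at $x_G$ gives $\|\zeta\|_G\le\|\xi\|_G$. So Theorem \ref{pick} applies. For (a), take $u$ to be a multiple of the identity. For (b), take $\mathcal A=\D$ and $v=\varepsilon$.
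\end{proof}

The next theorem measures the failure of von Neumann's inequality at a point outside the domain.

\begin{thm}\label{similarity}
For every $n\times n$ point $x\in\Ds$,
$$
\max_{f\in\Sch^{n\times n}(\D)}\|f(x)\|=\inf\{\|S\|\,\|S^{-1}\|\colon SxS^{-1}\in\D\}.
$$
In particular, $\|f(x)\|\le1$ for all $f\in\Sch^{n\times n}(\D)$ if and only if $1\in\overline{\G(x)}$.
\end{thm}

\begin{proof}
The maximum exists by compactness. It is at least one, and it is clearly at most the infimum. Let $\kappa\ge1$ be smaller than the infimum. Then the convex set $\{G\colon1\le G\le\kappa^2\}$ does not meet the open convex cone $\G(x)$. Hence there is a nonzero selfadjoint $\Lambda$ such that
$$
\Tr(\Lambda G)\ge0\ \text{ for }G\in\G(x),\qquad\Tr(\Lambda G)\le0\ \text{ for }1\le G\le\kappa^2.
$$
Write $\Lambda=\Lambda_+-\Lambda_-$ for its decomposition into positive and negative parts. The first inequality forces $\Lambda_+\ne0$. The second, with $G$ equal to $\kappa^2$ on $\ran\Lambda_+$ and to $1$ on the orthogonal complement, gives $\kappa^2\Tr\Lambda_+\le\Tr\Lambda_-$.

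Let $\xi,\zeta\in H_x^n$ be the lists of columns of $\Lambda_+^{1/2}$ and $\Lambda_-^{1/2}$. Then $\|\xi\|_G^2-\|\zeta\|_G^2=\Tr(\Lambda G)\ge0$ for $G\in\G(x)$. Theorem \ref{pick} provides $f\in\Sch^{n\times n}(\D)$ with $f(x)\xi=\zeta$, and so $\|f(x)\|\ge\|\zeta\|/\|\xi\|\ge\kappa$. This proves the formula. The last assertion follows because $SxS^{-1}\in\D$ if and only if $S^*S\in\G(x)$.
\end{proof}

\section{Equality of the two length functions}\label{sec:five}

We can now prove the main result.

\begin{thm}\label{lempert}
Let $\D$ be an nc domain which is pseudoconvex, or complete, or more generally exact. Then for all $a\in\D_n$, $c\in\D_m$ and $b\in\V^{n\times m}$,
$$
\delta_\D(a,c)(b)=\gamma_\D(a,c)(b).
$$
Functions with values in $\C^{(n+m)\times(n+m)}$ suffice in the supremum defining $\gamma_\D$. Moreover,
\begin{equation}\label{fibre}
\tri abc\in\D\iff\delta_\D(a,c)(b)<1.
\end{equation}
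\end{thm}

\begin{proof}
By Theorem \ref{exact}, $\D$ is exact. Put $x=\stri abc\in\Ds$ and $G_s=s^21_n\oplus1_m$ for $s>0$. Then
$$
G_s^{1/2}xG_s^{-1/2}=\tri a{sb}c.
$$
The operator $G_s$ is an affine function of $s^2$, and it lies in the open convex set $\G(x)$ when $s$ is small. Consequently, $G_s\in\G(x)$ exactly when $s\,\delta_\D(a,c)(b)<1$, which proves \eqref{fibre}.

Suppose that $\delta_\D(a,c)(b)>1$. Then $G_1=1$ is not in the closure of $\G(x)$. For otherwise the half-open segment from a point $G_s\in\G(x)$ to $G_1$ would lie in $\G(x)$, and this would give $\delta_\D(a,c)(b)\le1$. By Theorem \ref{similarity}, there is a Schur function $f$ of size $n+m$ with $\|f(x)\|>1$. After multiplying $f$ by a number slightly less than one, we have $\|f\|<1$ on $\D$ and still $\|f(x)\|>1$. By \eqref{criterion},
$$
\beta\bigl(f(a),f(c)\bigr)\bigl(\Delta f(a,c)(b)\bigr)>1.
$$
Thus $\delta_\D(a,c)(b)>1$ implies $\gamma_\D(a,c)(b)>1$. Both sides are homogeneous in $b$, so $\gamma_\D\ge\delta_\D$. The opposite inequality always holds.
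\end{proof}

In \cite[Section 3]{BV}, four pseudodistances are built from $\delta_\D$ by minimizing over chains or over paths, either in one level or in all its multiples. Theorem \ref{lempert} gives a common lower bound for them. Part (c) below is the analogue of Barth's theorem on convex domains \cite{Barth}.

\begin{cor}\label{consequences}
Let $\D$ be as in Theorem \ref{lempert}.
\begin{enumerate}
\item[(a)] The function $\delta_\D$ is continuous, and it is a seminorm in $b$.
\item[(b)] On each level,
$$
\rho_\D(a,c):=\arsinh\tilde\delta_\D(a,c)=\sup_f\,k\bigl(f(a),f(c)\bigr),
$$
with $f$ as in the definition of $\gamma_\D$. Hence $\rho_\D$ is a pseudodistance. It is dominated by the classical Carath\'eodory pseudodistance of the level and by each of the four pseudodistances of \cite{BV}.
\item[(c)] If no level of $\D$ contains a complex affine line, then bounded nc functions separate the points of every level, and all the pseudodistances in {\rm(b)} are distances.
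\item[(d)] The classical Carath\'eodory and Kobayashi metrics of $\D_{n+m}$, at the point $a\oplus c$ and in the direction $\stri0b0$, are both equal to $\delta_\D(a,c)(b)$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) The function $\gamma_\D$ is a supremum of continuous functions, each a seminorm in $b$. So it is lower semicontinuous, while $\delta_\D$ is upper semicontinuous.

(b) The formula follows from Theorem \ref{lempert}, \eqref{difference} and \eqref{sinh}. Each $f$ is holomorphic, which gives the comparison with the Carath\'eodory pseudodistance. We have $k(f(a),f(c))\le\tilde\delta_\D(a,c)$, and the $k$-length of the image of a path is at most its $\delta_\D$-length. Since $k$ satisfies the triangle inequality and is unchanged when its arguments are replaced by direct sums of copies, the remaining comparisons follow.

(c) If $a\ne c$ and $\tilde\delta_\D(a,c)=0$, then unitary invariance puts the whole line $\stri a{z(a-c)}c$, $z\in\C$, in $\D$. So $\rho_\D(a,c)>0$ for $a\ne c$, and (b) applies.

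(d) The disc $z\mapsto\stri a{zb}c$, $|z|\,\delta_\D(a,c)(b)<1$, lies in $\D_{n+m}$. So the Kobayashi metric is at most $\delta_\D(a,c)(b)$. Each $f$ in the definition of $\gamma_\D$ maps $\D_{n+m}$ holomorphically into a matrix ball. There, the image of the given tangent vector has Carath\'eodory length $\beta(f(a),f(c))(\Delta f(a,c)(b))$. So the Carath\'eodory metric is at least $\gamma_\D(a,c)(b)$.
\end{proof}

\begin{cor}
Every complete nc domain is pseudoconvex.
\end{cor}

\begin{proof}
Fix $a\in\D_n$. By Corollary \ref{consequences}, the function
$$
\phi(c)=\tanh\rho_\D(a,c)=\sup_f\|m_{f(a)}(f(c))\|
$$
is continuous and plurisubharmonic on $\D_n$. It is less than one, and it tends to one at every boundary point. On a finite-dimensional slice with Euclidean norm $|\cdot|$, the function $|c|^2-\log(1-\phi(c))$ is a plurisubharmonic exhaustion.
\end{proof}

We close this section with three examples, all with $\V=\C$, which mark the limits of Theorem \ref{lempert}.

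\begin{ex}
Some hypothesis on the domain is needed. Let
$$
\D=\{a\colon\|a\|<2,\ \|a^*a-aa^*\|<1\}.
$$
Then $\delta_\D(0,0)(1)=1$. For $0<r<1$, the strictly upper triangular $4\times4$ weighted shift $a$ with weights $\sqrt r,\sqrt{2r},\sqrt r$ belongs to $\D$. All nilpotent matrices lie in $\Ds$, so for every nc function $f$ the middle $2\times2$ block of $f(a)$ is the value of $f$ at $\stri0{\sqrt{2r}}0$. By \eqref{criterion}, $\gamma_\D(0,0)(1)\le1/\sqrt2$.
\end{ex}

\begin{ex}
A pseudoconvex domain need not be complete. Let $\D$ consist of the matrices $a$ with spectral radius less than one and $\sup_{j\ge1}\|a^j\|<2$. This is a bounded pseudoconvex nc domain. For a scalar $c$ with $|c|<1$, all powers of $\stri0{-sc}c$ have norm at most $\sqrt{1+s^2}$. Hence $\tilde\delta_\D(0,c)\le1/\sqrt3$, however close $c$ is to the boundary.
\end{ex}

\begin{ex}
Corollary \ref{consequences}(d) does not extend to all points and directions. The domain of invertible matrices with $\|a\|<2$ and $\|a^{-1}\|<2$ is pseudoconvex. Its first level is an annulus, on which the classical Carath\'eodory and Kobayashi metrics differ.
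\end{ex}

\section{A characterization of the Lempert property}\label{sec:six}

In this section $\D$ is an arbitrary nc domain and $\OO=\OO(\D)$. We first enlarge $\D$ to an exact domain without changing its nc functions. This rests on the following property of the difference operator.

\begin{lemma}\label{deltainvariant}
Let $a,c\in\D$, and let $E\subseteq H_a$ and $E'\subseteq H_c$ be $\OO$-invariant. If $b\in L(H_c,H_a)\otimes\V$ maps $E'$ into $E\otimes\V$, then $\Delta f(a,c)(b)$ maps $E'$ into $E$ for every $f\in\OO$.
\end{lemma}

\begin{proof}
For $h\in H_a$ and a linear functional $\lambda$ on $H_c$, write $h\lambda$ for the corresponding rank one map $H_c\to H_a$. By linearity we may assume that $b=h\lambda\otimes v$, with $v\in\V$, where either $h\in E$ or $\lambda$ vanishes on $E'$.

In the first case, fix $c,\lambda,v$ and a vector $h'\in H_c$. For every $d\in\D$, define
$$
g(d)\eta=\Delta f(d,c)(\eta\lambda\otimes v)\,h'\qquad(\eta\in H_d).
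$$
By \eqref{naturality}, $g\in\OO$. Hence $\Delta f(a,c)(b)h'=g(a)h\in E$.

In the second case, fix $a,h,v$ and a linear functional $\mu$ on $H_a$. For every $d\in\D$, define $g(d)\in L(H_d)$ by
$$
\nu\circ g(d)=\mu\circ\Delta f(a,d)(h\nu\otimes v)\qquad(\nu\in H_d^*).
$$
Again $g\in\OO$ by \eqref{naturality}. Hence $\mu\circ\Delta f(a,c)(b)=\lambda\circ g(c)$ vanishes on $E'$. As $\mu$ is arbitrary, $\Delta f(a,c)(b)$ vanishes on $E'$.
\end{proof}

\begin{thm}\label{hull}
Every nc domain $\D$ is contained in a smallest exact nc domain $\Dh$. Every matrix-valued nc function on $\D$ extends uniquely to $\Dh$, with the same supremum norm, and
$$
\gamma_\D(a,c)(b)=\delta_{\Dh}(a,c)(b)\quad\text{for all }a,c\in\D\text{ and all }b.
$$
\end{thm}

\begin{proof}
Let $\Dh$ be the set of points unitarily equivalent to some $x=(a|_E)/F$, where $a\in\D$ and $F\subseteq E\subseteq H_a$ are $\OO$-invariant. It contains $\D$ and is closed under direct sums. For such an $x$ and $f\in\OO$, let $\hat f(x)$ be the compression of $f(a)$ to $H_x=E\ominus F$.

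We check that $\hat f$ is a well-defined nc function. Let $y=(c|_{E'})/F'$ be a second such point, and let $T\colon y\to x$ be an intertwiner. Extend $T$ by zero on $H_y^\perp$ to a map $H_c\to H_a$. Then $aT-Tc$ maps $E'$ into $F\otimes\V$. By \eqref{difference} and Lemma \ref{deltainvariant}, $f(a)T-Tf(c)$ maps $E'$ into $F$. This means that $\hat f(x)T=T\hat f(y)$. Taking $T$ unitary shows in particular that $\hat f(x)$ does not depend on the presentation of $x$.

A subspace of $H_x$ which is invariant under all $\hat f(x)$ corresponds to an $\OO$-invariant subspace between $F$ and $E$. So the associated restriction and quotient belong to $\Dh$. This applies to kernels and ranges of intertwiners between points of $\Dh$, and in particular to direct summands.

To see that $\Dh$ has open levels, let $x'$ be a point on $H_x$ close to $x$, and let $b$ be $x'-x$, extended by zero to $H_a$. Then $a'=a+b\in\D$. The element $b$ vanishes on $F$ and has range in $E\otimes\V$. By \eqref{difference},
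$$
f(a')-f(a)=\Delta f(a',a)(b)=\Delta f(a,a')(b).
$$
By Lemma \ref{deltainvariant}, the first expression for this difference vanishes on $F$, and the second has range in $E$. So $E$ and $F$ are $\OO$-invariant for $a'$, and $x'=(a'|_E)/F\in\Dh$. We have shown that $\Dh$ is an exact nc domain.

If $\mathcal E\supseteq\D$ is exact, then $\OO(\D)$-invariant subspaces are $\OO(\mathcal E)$-invariant. Proposition \ref{tannaka}, applied to $E$ and then to $F$, gives $\Dh\subseteq\mathcal E$.

The extension $\hat f$ is unique because $a|_E\to a$ and $a|_E\to x$ are intertwiners between points of $\Dh$. Since compression does not increase norms, $\D$ and $\Dh$ have the same functions of norm less than one. So $\gamma_\D$ is the restriction of $\gamma_{\Dh}$, which equals $\delta_{\Dh}$ by Theorem \ref{lempert}.
\end{proof}

\begin{thm}\label{characterization}
For an nc domain $\D$, the following are equivalent:
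\begin{enumerate}
\item[(i)] $\delta_\D=\gamma_\D$;
\item[(ii)] $\D=\Dh\cap\Ds$.
\end{enumerate}
If $\D_1\ne\varnothing$, they are also equivalent to
\begin{enumerate}
\item[(iii)] there are a Hilbert space $\mathcal H$ and a $B(\mathcal H)$-valued nc function $\psi$ on $\Ds$ such that $\D=\{x\in\Ds\colon\|\psi(x)\|<1\}$.
\end{enumerate}
\end{thm}

\begin{proof}
(ii)$\implies$(i): The matrices $\stri a{sb}c$ with $a,c\in\D$ lie in $\Ds$. So (ii) implies that $\delta_\D$ is the restriction of $\delta_{\Dh}$, and Theorem \ref{hull} applies.

(i)$\implies$(ii): By (i), Theorem \ref{hull} and \eqref{fibre},
\begin{equation}\label{filling}
a,c\in\D\ \text{ and }\ \tri abc\in\Dh\quad\implies\quad\tri abc\in\D.
\end{equation}
Fix $x\in\D$, and write $\G=\G_\D(x)$ and $\widehat\G=\G_{\Dh}(x)$. Both are open cones, $1\in\G\subseteq\widehat\G$, and $\widehat\G$ is convex. We must show that $\G=\widehat\G$.

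Let $G,G'\in\widehat\G$. In $x_G\oplus x_{G'}\in\Dh$, the diagonal $\{(h,h)\}$ is the range of an intertwiner. The restriction to it is unitarily equivalent to $x_{G+G'}$. The quotient is unitarily equivalent, through $(h,h')\mapsto h-h'$, to $x_{G''}$ with $G''=(G^{-1}+G'^{-1})^{-1}$. Hence the arithmetic and harmonic means of $G$ and $G'$ lie in $\widehat\G$. If both means lie in $\G$, then \eqref{filling} gives $x_G\oplus x_{G'}\in\D$, and so $G,G'\in\G$.

Start from the commuting pair $(1,G)$, with $G\in\widehat\G$, and repeatedly replace the pair by its two means. Both members converge to $G^{1/2}$, as they do for positive numbers. This has two consequences. First, the square root maps $\widehat\G$ into its closure. Being an open map, it sends $\widehat\G$ into the interior of that closure, which is $\widehat\G$ by convexity. Second, if $G^{1/2}\in\G$, then some pair in the sequence lies in $\G$, and descending induction gives $G\in\G$.

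Now for any $G\in\widehat\G$, the roots $G^{1/2^j}$ lie in $\widehat\G$ and converge to $1\in\G$. They eventually lie in $\G$, and another descending induction gives $G\in\G$.

(iii)$\implies$(i): Suppose that $\delta_\D(a,c)(b)>1$, and put $x=\stri abc$. By (iii) and \eqref{criterion}, $\|\psi(x)\|>1$. Some compression $f$ of $\psi$ to a finite-dimensional subspace of $\mathcal H$ still has $\|f(x)\|>1$, and $\|f\|<1$ on $\D$. Hence $\gamma_\D(a,c)(b)>1$, and (i) follows by homogeneity.

(ii)$\implies$(iii): Fix $a_0\in\D_1$, and let $\psi$ be the direct sum of all square Schur functions $g$ on $\D$ with $g(a_0)=0$. It is an nc function on $\Ds$. For $a\in\D_n$ and $0<r<1$, the inequality $\gamma_\D\le\delta_\D$ gives
$$
\frac{r\|g(a)\|}{\sqrt{1-r^2\|g(a)\|^2}}\le\tilde\delta_\D(a,1_n\otimes a_0)<\infty.
$$
The bound does not depend on $g$ or $r$, so $\|\psi(a)\|<1$.

Conversely, let $x\in\Ds$ satisfy $\|\psi(x)\|<1$. Then $\|\psi(x_G)\|<1$ for all $G$ in a neighbourhood $\mathcal U$ of $1$. Let $f$ be a square Schur function and $0<r<1$. Put $A=rf(a_0)$ and $g=m_A\circ(rf)$, where $m_A$ acts on each level with $A$ amplified. Then $g$ is a summand of $\psi$. The identity $rf=m_{-A}\circ g$ holds on $\D$, and by similarity on $\Ds$. Hence $\|rf(x_G)\|<1$ for $G\in\mathcal U$. Letting $r\to1$ and applying Theorem \ref{similarity} to $\Dh$, we find that $\mathcal U$ lies in the closure of the open convex set $\G_{\Dh}(x)$. Therefore $1\in\G_{\Dh}(x)$, that is, $x\in\Dh\cap\Ds=\D$.
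\end{proof}

\begin{cor}
Let $\D$ be a pseudoconvex or complete nc domain with $\D_1\neq\varnothing$. Then $\D$ is a generalized ball $\{x\in\Ds\colon\|\psi(x)\|<1\}$, and $\psi$ is an isometry:
$$
\delta_\D(a,c)(b)=\left\|(1-\psi(a)\psi(a)^*)^{-1/2}\,\Delta\psi(a,c)(b)\,(1-\psi(c)^*\psi(c))^{-1/2}\right\|.
$$
\end{cor}

\begin{proof}
Combine Theorems \ref{lempert} and \ref{characterization} with \eqref{criterion}.
\end{proof}

\end{document}
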